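\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Coro}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_\ell}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\lcm}{\mathrm{lcm}}

\title{Dirichlet $L$-values mod $\ell$ and characters of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an odd prime $\ell$ and an integer $k\geq0$. A positive proportion of the values $L(-k,\chi)$, with $\chi$ of prime conductor $p$, are expected to be nonzero mod $\ell$, whereas the known lower bound is about $p^{1/2}$. We prove that for almost all $p$, nonvanishing occurs for a character whose order is divisible by the odd part of $p-1$. The same method produces $p^{7/10-\eps}$ nonzero values for infinitely many $p$. Under the Generalized Riemann Hypothesis, it produces $p^{1-\eps}$ of them for almost all $p$, and a positive proportion for infinitely many $p$.
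\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is about the divisibility, by a fixed prime, of the special values
$$
L(0,\chi)\ =\ -\sum_{a=1}^{p-1}\chi(a)\left(\frac ap-\frac12\right),
$$
where $\chi$ is a nonprincipal Dirichlet character to a large prime modulus $p$, and of their analogues at negative integers. These algebraic numbers are the factors of the relative class number of the $p$-th cyclotomic field,
$$
h_p^-\ =\ 2p\prod_{\chi(-1)=-1}\tfrac12L(0,\chi).
$$
They also carry finer information. Let $\ell$ be a prime not dividing $p(p-1)$ and let $\chi$ be odd. By Stickelberger's theorem, if $L(0,\chi)$ is an $\ell$-adic unit, then the $\chi^{-1}$-component of the $\ell$-part of the class group is trivial. Similarly, if $L(-k,\chi)$ is a unit for some $k\geq1$, then the $\ell$-adic $L$-function that interpolates it has both Iwasawa invariants equal to zero. These facts are covered in Chapters 4 to 7 of \cite{Wa2}.

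Throughout, we fix an odd prime $\ell$, a prime $\lf$ of $\overline\Q$ above $\ell$, an integer $k\geq0$ and a Dirichlet character $\lambda$ mod $N$. The case $N=1$ is allowed. For a prime $p\nmid2\ell N$ and a nonprincipal character $\chi$ mod $p$, the value $L(-k,\lambda\chi)$ is integral at $\lf$, and we set
$$
\cN(p)\ :=\ \#\left\{\chi \bmod p,\ \chi\neq\chi_0\ :\ L(-k,\lambda\chi)\not\equiv0\pmod\lf\right\}.
$$
Half of the values vanish for reasons of parity. The others appear to behave like random elements of their residue fields, so one expects that $\cN(p)\gg p$.

The corresponding problem in a tower is well understood. Washington \cite{Wa1} proved that, as the conductor of $\chi$ runs through the powers of a fixed prime other than $\ell$, all but finitely many of the values of the right parity are units. Sinnott \cite{Sin} gave a second proof based on rational functions over $\Fb$. Much less is known when the prime $p$ varies. The best published bound we know of is that of Burungale and Sun \cite{BS}, which for prime conductor reads
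\begin{equation}\label{BS}
\cN(p)\ \gg\ p^{1/2-\eps}\qquad\text{provided that }\ell\nmid p-1.
\end{equation}

Instead of counting nonzero values directly, we look for a single one whose character has large order. We write $\omega(D)$ for the number of prime factors of $D$, and $\ord_D(\ell)$ for the multiplicative order of $\ell$ mod $D$.

\begin{Thm}\label{order thm}
Let $p\nmid2\ell N$ be a prime, and let $\ell^v$ be the exact power of $\ell$ dividing $p-1$. Let $D$ be a divisor of $p-1$ that is coprime to $2\ell$ and to $(p-1)/D$. Put $m=2^{\omega(D)}\ell^v$ and assume that
\begin{equation}\label{size}
p\ >\ \bigl(2mN(k+1)\bigr)^m.
\end{equation}
Then
\begin{enumerate}
\item There is a nonprincipal character $\chi$ mod $p$, of order divisible by $D$, such that $L(-k,\lambda\chi)\not\equiv0\pmod\lf$.
\item Moreover,
$$
\cN(p)\ \geq\ \frac{\ord_D(\ell)}{N}.
$$
\end{enumerate}
\end{Thm}

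Condition (\ref{size}) holds with room to spare for a typical prime. Here and below, ``almost all primes'' means all primes outside a set of relative density zero.

\begin{Coro}\label{max order}
For almost all primes $p$, there is a nonprincipal character $\chi$ mod $p$, of order divisible by the odd part of $p-1$, such that $L(-k,\lambda\chi)\not\equiv0\pmod\lf$.
\end{Coro}

The proof of Theorem \ref{order thm} rests on the following observation. If the $L$-value vanished mod $\lf$ for every character of order divisible by $D$, a certain rational function would satisfy a linear relation with only $m$ terms on the $p$-th roots of unity. Such short relations do not exist.

Passing from $L$-values to relations between rational functions is Sinnott's idea, and it is also the basis of the algebraic approach in \cite{BS}. To exclude the relation we lower its degree by the geometry of numbers, as is done in \cite{CFKLLS} to count zeros of sparse polynomials. Part (2) follows from part (1) by conjugation, a device familiar from \cite{Wa1} and, in characteristic zero, from Chinta's work on characters of large order \cite{Chi}. For primes $p=2r+1$ such that $r$ is prime and $\ell$ is a primitive root mod $r$, essentially all characters of a given parity are conjugate, and indivisibility results go back to Estes \cite{Est} (for $\ell=2$) and Mets\"ankyl\"a \cite{Met}. It is not known that there are infinitely many such primes.

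The second half of the paper turns Theorem \ref{order thm} into lower bounds for $\cN(p)$. By GRH we mean the Riemann Hypothesis for the Dedekind zeta functions of the fields $\Q(e^{2\pi i/n},\ell^{1/n})$.

\begin{Thm}\label{count thm}
Let $\eps>0$.
\begin{enumerate}
\item For almost all primes $p$, we have $\cN(p)\geq p^{1/2-\eps}$.
\item For infinitely many primes $p$, we have $\cN(p)\geq p^{7/10-\eps}$.
\item Under GRH, for almost all primes $p$, we have $\cN(p)\geq p^{1-\eps}$.
\end{enumerate}
\end{Thm}

Part (1) includes the primes $p\equiv1\pmod\ell$, which are excluded from (\ref{BS}). Part (2) goes beyond the square root unconditionally, and the exponent in part (3) is best possible. The order of an integer modulo $p-1$, which governs all three parts, was studied by Kurlberg and Pomerance \cite{KP1} in connection with pseudorandom number generators. We need to control the divisor $D$ and to work in a sparse progression, so we give a direct argument in the same spirit.

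Our last result reaches the expected order of magnitude along a sequence of prime conductors.

\begin{Thm}\label{positive thm}
Assume GRH. There is a constant $c=c(\ell,N)>0$ such that, for all large $x$, at least $x/\log^2x$ primes $p\leq x$ satisfy
$$
\cN(p)\ \geq\ c\,p.
$$
\end{Thm}

GRH is used only to bound the order of $\ell$ modulo primes. We do not prove that $\cN(p)\gg p$ for every large prime, even under GRH. The obstacle is explained at the end of Section \ref{last}.

\section{Preliminaries}

We collect here the formula for $L(-k,\lambda\chi)$ that we use, together with standard facts about multiplicative orders and primes. The letters $p$, $r$, $s$, $s'$ always denote primes. Implied constants may depend on $\ell$, $k$ and $N$.

\subsection*{The generating function}
For $n\in\Z$, let $J(n)=\lambda(n)n^k$, with the convention $0^0=1$. On each residue class mod $N$, the function $J$ is a polynomial of degree at most $k$. Therefore
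\begin{equation}\label{Phi}
\Phi(z)\ :=\ \sum_{n\geq1}J(n)z^n\ =\ \frac{A(z)}{(1-z^N)^{k+1}},
\end{equation}
where $A$ is a polynomial of degree at most $N(k+1)$ with coefficients in the ring $\Z[\lambda]$ generated by the values of $\lambda$.

The two-sided series $\sum_{n\in\Z}J(n)z^n$ is annihilated by $(1-z^N)^{k+1}$. Hence the rational functions defined by its parts with $n\geq0$ and with $n<0$ add up to zero. Since $J(-n)=J(-1)J(n)$ and $J(-1)=\pm1$, this gives
\begin{equation}\label{reflection}
\Phi(1/z)\ =\ -J(-1)\bigl(\Phi(z)+J(0)\bigr).
\end{equation}

\subsection*{Reduction of $L$-values}
Let $p\nmid2\ell N$, let $\zeta=e^{2\pi i/p}$, and let $\chi$ be a nonprincipal character mod $p$. In terms of the Gauss sum $\tau(\overline\chi)$, we have for $t>0$
$$
\tau(\overline\chi)\sum_{n\geq1}\chi(n)J(n)e^{-nt}\ =\ \sum_{a\in\F_p^\times}\overline\chi(a)\,\Phi(\zeta^ae^{-t}).
$$
The right side is regular at $t=0$, because $p\nmid N$. The Mellin transform of the left side is $\tau(\overline\chi)\Gamma(w)L(w-k,\lambda\chi)$. Taking the residue at $w=0$ yields
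\begin{equation}\label{L value}
\tau(\overline\chi)\,L(-k,\lambda\chi)\ =\ \sum_{a\in\F_p^\times}\overline\chi(a)\,\Phi(\zeta^a).
\end{equation}
The algebraic integers $\tau(\overline\chi)$ and $1-\zeta^{aN}$ divide $p$, so they are units at $\lf$. In particular, $L(-k,\lambda\chi)$ is integral at $\lf$.

We identify the residue field of $\lf$ with $\Fb$, and write $\Phi_\lf\in\Fb(z)$ for the reduction of (\ref{Phi}). Since $J(1)=1$,
\begin{equation}\label{leading}
\Phi_\lf(z)\ =\ z+O(z^2).
\end{equation}
The reduction $\xi$ of $\zeta$ is a primitive $p$-th root of unity in $\Fb$. Set
$$
f(a)\ :=\ \Phi_\lf(\xi^a),\qquad T(\chi)\ :=\ \sum_{a\in\F_p^\times}\chi(a)^{-1}f(a)\ \in\ \Fb,
$$
where the values of $\chi$ are reduced mod $\lf$. By (\ref{L value}), for nonprincipal $\chi$,
\begin{equation}\label{criterion}
L(-k,\lambda\chi)\not\equiv0\pmod\lf\quad\Longleftrightarrow\quad T(\chi)\neq0.
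\end{equation}
Reduction mod $\lf$ is an isomorphism from the group of complex characters of order prime to $\ell$ onto the group of characters with values in $\Fb^\times$. It sends the characters of $\ell$-power order to the trivial character.

\subsection*{Multiplicative orders}
For positive integers $A_0,\dots,A_t$, a comparison of exponents at each prime shows that
\begin{equation}\label{lcm}
\lcm(A_0,\dots,A_t)\ \geq\ \prod_iA_i\Big/\prod_{i<j}\gcd(A_i,A_j).
\end{equation}
Let $r\neq\ell$ be an odd prime, and let $r^b$ be the exact power of $r$ dividing $\ell^{r-1}-1$. For $a\geq b$, the order of $\ell^{r-1}$ mod $r^a$ is $r^{a-b}$, so that
\begin{equation}\label{prime power}
r^{a-b}\ \mid\ \ord_{r^a}(\ell).
\end{equation}
Next, let $0<\delta<1/2$. The primes $s\leq t$ with $\ord_s(\ell)<s^{1/2-\delta}$ all divide the product of the numbers $\ell^j-1$ with $j\leq t^{1/2-\delta}$. There are thus $O(t^{1-2\delta})$ of them, and
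\begin{equation}\label{small order}
\sum_{\substack{s>x^\delta\\ \ord_s(\ell)<s^{1/2-\delta}}}\frac1s\ \ll_\delta\ x^{-2\delta^2}.
\end{equation}
Under GRH, Hooley's method \cite{Hoo} shows that, for $1\leq I\leq\log t$,
$$
\#\left\{s\leq t:\ord_s(\ell)\leq\frac{s-1}{I}\right\}\ \ll\ \frac{\pi(t)}{I}+\frac{t\log\log t}{\log^2t};
$$
see \cite[Thm.~6]{KP2}. By partial summation, for fixed $\delta$ and $I$ and all large $x$,
\begin{equation}\label{Hooley}
\sum_{\substack{x^\delta\leq s\leq2x\\ \ord_s(\ell)\leq(s-1)/I}}\frac1s\ \ll_\delta\ \frac1I.
\end{equation}

\subsection*{Primes in progressions and sieves}
The Brun--Titchmarsh inequality states that
\begin{equation}\label{BT}
\pi(x;q,1)\ \ll\ \frac{x}{\varphi(q)\log(x/q)}\qquad(q\leq x/2).
\end{equation}
For a fixed odd prime $r$ and a fixed $\delta>0$, Gallagher \cite{Gal} proved that
\begin{equation}\label{Gallagher}
\pi(x;Q,1)\ \sim\ \frac{x}{\varphi(Q)\log x}
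\end{equation}
as $x\to\infty$, uniformly over the powers $Q$ of $r$ with $Q\leq x^{2/5-\delta}$.

We call an integer \emph{$z$-rough} if it has no prime factor less than $z$. Let $a$ and $g$ be positive integers with $a$ even, and let $2\leq z\leq(Y/g)^2$. The upper bound sieve \cite[Thm.~2.2]{HR} gives
\begin{equation}\label{upper sieve}
\#\left\{j\leq Y:\ j\equiv1\ (\mathrm{mod}\ g),\ j(aj+1)\text{ is $z$-rough}\right\}\ \ll\ \frac{a}{\varphi(a)}\,\frac{g}{\varphi(g)^2}\,\frac{Y}{\log^2z}.
\end{equation}
In the other direction, we use the linear sieve \cite[Ch.~8]{HR} together with the Bombieri--Vinogradov theorem. They provide an absolute constant $c_1>0$ such that, for each fixed $0<\eta\leq1/5$ and all large $x$,
\begin{equation}\label{lower sieve}
\#\left\{p\leq x:\ p\equiv3\ (\mathrm{mod}\ 4),\ \frac{p-1}2\text{ is $x^\eta$-rough}\right\}\ \geq\ \frac{c_1x}{\eta\log^2x}.
\end{equation}

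\section{Proof of Theorem \ref{order thm}}

\subsection*{Part (1)}

We first show that the dilates of $f$ satisfy no short linear relation.

\begin{lm}\label{short}
Let $u_1,\dots,u_m\in\F_p^\times$ be such that $u_i\neq\pm u_j$ for $i\neq j$, and let $c_1,\dots,c_m\in\Fb^\times$. If (\ref{size}) holds, then the function
$$
a\ \mapsto\ \sum_{i=1}^mc_if(u_ia)
$$
is not constant on $\F_p^\times$.
\end{lm}

\begin{proof}
The vectors of $\Z^m$ that reduce mod $p$ to a multiple of $(u_1,\dots,u_m)$ form a lattice of covolume $p^{m-1}$. By Minkowski's theorem, it contains a nonzero vector with all coordinates at most $p^{1-1/m}$ in absolute value. This vector is nonzero mod $p$. Hence there are $h\in\F_p^\times$ and integers $b_i$ such that
$$
hu_i\ \equiv\ \pm b_i\pmod p,\qquad 1\leq b_i\leq p^{1-1/m}.
$$
The $b_i$ are distinct, because $u_i\neq\pm u_j$.

Suppose that the function is constant. Replace $a$ by $ha$, and apply (\ref{reflection}) to the terms in which the minus sign occurs. We obtain signs $\epsilon_i=\pm1$ and a constant $c_0\in\Fb$ such that
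$$
R(z)\ :=\ c_0+\sum_{i=1}^m\epsilon_ic_i\,\Phi_\lf(z^{b_i})
$$
vanishes at the $p-1$ points $\xi^a$, $a\in\F_p^\times$. By (\ref{Phi}), the product
$$
R(z)\prod_{i=1}^m(1-z^{Nb_i})^{k+1}
$$
is a polynomial. Using (\ref{size}), its degree is at most
$$
N(k+1)\sum_{i=1}^mb_i\ \leq\ N(k+1)\,m\,p^{1-1/m}\ <\ \frac p2\ <\ p-1.
$$
It follows that $R=0$. But if $b_j$ is the least of the $b_i$, then by (\ref{leading}) the coefficient of $z^{b_j}$ in the expansion of $R$ at the origin is $\epsilon_jc_j\neq0$. This is a contradiction.
\end{proof}

Let $P$ be the subgroup of $\F_p^\times$ of order $\ell^v$. For each prime $s\mid D$, choose an element $u_s\in\F_p^\times$ of order $s$. For each squarefree $e\mid D$, put $u_e=\prod_{s\mid e}u_s$. Consider
$$
F(a)\ :=\ \sum_{e\mid D}\mu(e)\sum_{h\in P}f(hu_ea),
$$
where $\mu$ is the M\"obius function. There are $m$ multipliers $hu_e$. They are distinct, since $u_e$ has order $e$ and $\ell\nmid D$. They all lie in the subgroup of elements of odd order, so no two of them are opposite. By Lemma \ref{short}, the function $F$ is not constant.

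Now $F$ is a function on the group $\F_p^\times/P$, whose order is prime to $\ell$. Fourier inversion over $\Fb$ is therefore available, and there is a nontrivial character $\chi$ of this group such that
$$
0\ \neq\ \sum_{a\in\F_p^\times/P}\chi(a)^{-1}F(a)\ =\ \sum_{e\mid D}\mu(e)\chi(u_e)\,T(\chi)\ =\ T(\chi)\prod_{s\mid D}\bigl(1-\chi(u_s)\bigr).
$$
We lift $\chi$ to a complex character mod $p$ of order prime to $\ell$. By (\ref{criterion}), $L(-k,\lambda\chi)$ is nonzero mod $\lf$.

Furthermore, $\chi(u_s)\neq1$ for each $s\mid D$. The Sylow $s$-subgroup of $\F_p^\times$ is cyclic, and $u_s$ generates its only subgroup of order $s$. Hence $\chi$ is injective on this Sylow subgroup, and $D$ divides the order of $\chi$.

\subsection*{Part (2)}

Let $\F_q$, with $q=\ell^\nu$, be the field generated by the reductions of the values of $\lambda$. These are zero or $\varphi(N)$-th roots of unity, so $\nu\leq N$. The coefficients of $\Phi_\lf$ lie in $\F_q$, whence $f(a)^q=f(qa)$. For any character $\chi$ mod $p$, it follows that
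$$
T(\chi)^q\ =\ \sum_{a\in\F_p^\times}\chi(a)^{-q}f(qa)\ =\ \chi(q)^q\,T(\chi^q).
$$
Apply this to the character $\chi$ found in Part (1), whose order $d$ is prime to $\ell$ and divisible by $D$. All the characters $\chi^{q^j}$, $j\geq0$, are nonprincipal and are counted by $\cN(p)$. Their number is
$$
\ord_d(q)\ \geq\ \ord_D(q)\ \geq\ \frac{\ord_D(\ell)}{\nu}\ \geq\ \frac{\ord_D(\ell)}{N}.
$$

\section{Proof of Corollary \ref{max order}}

Let $D$ be the largest divisor of $p-1$ that is coprime to $2\ell$. Erd\H os \cite{Erd} showed that $\omega(p-1)$ has normal order $\log\log p$. Also, the density of the primes $p\equiv1\pmod{\ell^j}$ tends to zero as $j\to\infty$. Thus almost all primes satisfy
$$
\omega(D)\ \leq\ \tfrac{21}{20}\log\log p\qquad\text{and}\qquad\ell^v\ \leq\ (\log p)^{1/20}.
$$
For such primes $m\leq(\log p)^{4/5}$, so (\ref{size}) holds once $p$ is large.

The proof of Theorem \ref{order thm} then supplies a nonprincipal character $\chi$ with $T(\chi)\neq0$, of order prime to $\ell$ and divisible by $D$. Multiply $\chi$ by a character of order $\ell^v$. This leaves $T(\chi)$ unchanged, and the order of the product is divisible by $D\ell^v$, the odd part of $p-1$.

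\section{Proof of Theorem \ref{count thm}}

The three parts are proved together. Fix $0<\delta<1/10$ and an odd prime $r\neq\ell$, say the least one, and let $x$ be large in terms of $\delta$. We choose a modulus $Q$ and an exponent $\beta$ as follows.
\begin{itemize}
\item In Part (1), $Q=1$ and $\beta=1/2-\delta$.
\item In Part (2), $Q=r^a$ is the largest power of $r$ not exceeding $x^{2/5-\delta}$, and $\beta=1/2-\delta$.
\item In Part (3), $Q=1$ and $\beta=1-\delta$.
\end{itemize}
Let $\cP$ be the set of primes $x<p\leq2x$ with $p\equiv1\pmod Q$. By the prime number theorem and (\ref{Gallagher}),
$$
\#\cP\ \asymp\ \frac{x}{\varphi(Q)\log x}.
$$
For $p\in\cP$, write
$$
p-1\ =\ Qn,\qquad n\ =\ n_0n_1,
$$
where the prime factors of $n_0$ are at most $x^\delta$ and those of $n_1$ exceed $x^\delta$. We have $n\leq y:=2x/Q$, and $y\ll\#\cP\log x$. Consequently, a set of $O(yx^{-\kappa})$ values of $n$, with $\kappa>0$ fixed, accounts for only $o(\#\cP)$ primes. Put $G=x^{\delta^3}$.

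\begin{lm}\label{typical}
In Part (3), assume GRH. All but $O(\sqrt\delta\,\#\cP)$ of the primes $p\in\cP$ have the following properties, where the implied constant does not depend on $\delta$.
\begin{enumerate}
\item[(a)] No prime power $s^j>x^{2\delta}$ with $j\geq2$ divides $n$.
\item[(b)] $n_0\leq x^{\sqrt\delta}$.
\item[(c)] $\ell^v\leq1/\delta$.
\item[(d)] For distinct primes $s,s'\mid n_1$, we have $\gcd(s-1,s'-1)\leq G$. For every prime $s\mid n_1$, the largest power of $r$ dividing $s-1$ is at most $G$.
\item[(e)] For every prime $s\mid n_1$, we have $\ord_s(\ell)\geq s^\beta$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) There are $O(\sqrt t)$ prime powers $s^j\leq t$ with $j\geq2$. Hence (a) fails for $O(yx^{-\delta})$ values of $n$.

(b) If (a) holds, every prime power dividing $n_0$ is at most $x^{2\delta}$. Since $Qx^{2\delta}\leq x^{3/5}$, the inequality (\ref{BT}) shows that the sum of $\log n_0$ over the primes satisfying (a) is at most
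$$
\sum_{d\leq x^{2\delta}}\Lambda(d)\,\pi(2x;Qd,1)\ \ll\ \#\cP\sum_{d\leq x^{2\delta}}\frac{\Lambda(d)}{\varphi(d)}\ \ll\ \delta\,\#\cP\log x.
$$
So $\log n_0>\sqrt\delta\log x$ for only $O(\sqrt\delta\,\#\cP)$ of these primes.

(c) Let $d$ be the least power of $\ell$ exceeding $1/\delta$. If (c) fails, then $p\equiv1\pmod{Qd}$. By (\ref{BT}), this happens for $O(\delta\,\#\cP)$ primes.

(d) For any $g\geq1$, the sum of $1/s$ over the primes $s\leq y$ with $s\equiv1\pmod g$ is $O(g^{-1}\log x)$. The number of $n\leq y$ for which the first condition fails is therefore
$$
\ll\ \sum_{g>G}y\left(\frac{\log x}{g}\right)^2\ \ll\ \frac{y\log^2x}{G}.
$$
Taking for $g$ the least power of $r$ exceeding $G$, we see that the second condition fails for $O(yG^{-1}\log x)$ values of $n$.

(e) If $\beta=1/2-\delta$, then by (\ref{small order}) there are $O_\delta(yx^{-2\delta^2})$ exceptional values of $n$.

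It remains to treat Part (3), where $Q=1$ and $\beta=1-\delta$. We first discard the primes $p$ for which $p-1$ has a prime factor $s>x^{1-\delta}$. Such a prime is of the form $p=js+1$ with $j\leq2x^\delta$ even. We apply (\ref{upper sieve}) to the variable $s$, with $g=1$ and $z=x^{1/2}$, and find that their number is
$$
\ll\ \sum_{j\leq2x^\delta}\frac{x}{\varphi(j)\log^2x}\ \ll\ \delta\,\#\cP.
$$
By (\ref{BT}), the number of the remaining primes for which (e) fails is
$$
\ll_\delta\ \#\cP\sum_{\substack{x^\delta<s\leq x^{1-\delta}\\ \ord_s(\ell)<s^{1-\delta}}}\frac1s.
$$
For any fixed $I$ and large $x$, each prime $s$ in this sum satisfies $\ord_s(\ell)\leq(s-1)/I$. By (\ref{Hooley}), the sum tends to zero as $x\to\infty$.
\end{proof}

Let $p$ satisfy (a)--(e). By (a), the integer $n_1$ is squarefree, say $n_1=s_1\cdots s_t$, and $t\leq1/\delta+1$. If $Q=1$, put $D=n_1$. Otherwise, let $D$ be the product of $n_1$ and the exact power of $r$ dividing $p-1$. In both cases $D$ is coprime to $2\ell$ and to $(p-1)/D$. By (c),
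$$
m\ =\ 2^{\omega(D)}\ell^v\ \leq\ 2^{1/\delta+2}/\delta,
$$
so that (\ref{size}) holds for large $x$.

Put $A_i=\ord_{s_i}(\ell)$ for $1\leq i\leq t$. Put $A_0=1$ if $Q=1$, and $A_0=r^{a-b}$ otherwise, with $b$ as in (\ref{prime power}). Then $A_0\gg Q$, and each $A_i$ divides $\ord_D(\ell)$. By (d), any two of the $A_i$ have greatest common divisor at most $G$, and there are $O(\delta^{-2})$ pairs. Using (\ref{lcm}), (e) and (b), we find
$$
\ord_D(\ell)\ \gg\ Q\,n_1^\beta\,x^{-O(\delta)}\ \gg\ Q\left(\frac xQ\right)^\beta x^{-O(\sqrt\delta)}.
$$
Theorem \ref{order thm} now gives
\begin{equation}\label{final}
\cN(p)\ \geq\ Q^{1-\beta}\,x^{\beta-O(\sqrt\delta)}
\end{equation}
for all but $O(\sqrt\delta\,\#\cP)$ of the primes $p\in\cP$.

In Parts (1) and (3), the right side of (\ref{final}) is $x^{1/2-O(\sqrt\delta)}$ and $x^{1-O(\sqrt\delta)}$ respectively. Given $\eps$, the primes that violate the stated bound thus have upper density $O(\sqrt\delta)$ for every small $\delta$. Their density is therefore zero.

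In Part (2), we have $Q\asymp x^{2/5-\delta}$, and the exponent of $x$ in (\ref{final}) is
$$
\frac25\cdot\frac12+\frac12-O(\sqrt\delta)\ =\ \frac7{10}-O(\sqrt\delta).
$$
For $\delta$ small enough, at least half of the primes in $\cP$ satisfy $\cN(p)\geq p^{7/10-\eps}$. This proves the theorem.

\section{Proof of Theorem \ref{positive thm}}\label{last}

We look for primes $p=2n+1$ such that $n$ has a bounded number of prime factors and $\ord_n(\ell)\gg n$.

By (\ref{upper sieve}), there are at most $c_2x/\log^2x$ primes $p\leq x$ for which $n$ is prime or equal to $1$, where $c_2$ is an absolute constant. Fix $0<\eta\leq1/5$ so small that $c_1/\eta\geq c_2+2$. From now on, implied constants may depend on $\eta$. Let $\cP$ be the set of primes $p\leq x$ such that $n=(p-1)/2$ is odd, composite and $x^\eta$-rough. By (\ref{lower sieve}),
$$
\#\cP\ \geq\ \frac{2x}{\log^2x}.
$$
For $p\in\cP$, the integer $n$ has at most $1/\eta$ prime factors, and they all lie in $[x^\eta,x^{1-\eta}]$. Let $I$ be a large constant. We remove three kinds of primes from $\cP$.

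First, we remove those for which $n$ is not squarefree. There are $O(x^{1-\eta})$ of them.

Second, we remove those for which $n$ has a prime factor $s$ with $\ord_s(\ell)\leq(s-1)/I$. For a given $s$, write $n=sj$. Then $j\leq x/2s$, and $j(2sj+1)$ is $x^\eta$-rough. Since $x/2s\geq x^\eta/2$, we may apply (\ref{upper sieve}), which leaves $O(x/(s\log^2x))$ choices of $j$. By (\ref{Hooley}), the number of primes removed is
$$
\ll\ \frac{x}{I\log^2x}.
$$

Third, we remove those for which $n$ has distinct prime factors $s,s'$ with $g:=\gcd(s-1,s'-1)>I$. As in the proof of Lemma \ref{typical}(d), the range $g>\log^5x$ contributes $O(x/\log^3x)$.

Let then $I<g\leq\log^5x$. Write $n=sjs'$, and fix $s$ and the $x^\eta$-rough integer $j$, so that $sj\leq x^{1-\eta}$. We apply (\ref{upper sieve}) to the variable $s'$, with $a=2sj$, $Y=x/2sj$ and $z=x^\eta$. As $a/\varphi(a)\ll1$, the number of choices of $s'$ is
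$$
\ll\ \frac{g}{\varphi(g)^2}\,\frac{x}{sj\log^2x}.
$$
By (\ref{BT}) and by Mertens' theorem respectively,
$$
\sum_{\substack{x^\eta\leq s\leq x\\ s\equiv1\ (\mathrm{mod}\ g)}}\frac1s\ \ll\ \frac1{\varphi(g)},\qquad\qquad\sum_{\substack{j\leq x\\ j\text{ is $x^\eta$-rough}}}\frac1j\ \ll\ 1.
$$
The number of primes removed at this step is therefore
$$
\ll\ \frac{x}{\log^2x}\left(\sum_{g>I}\frac{g}{\varphi(g)^3}+\frac1{\log x}\right),
$$
and the series $\sum g/\varphi(g)^3$ converges.

If $I$ is fixed large enough, then for all large $x$ at least $x/\log^2x$ primes of $\cP$ remain. For each of them, $n=s_1\cdots s_t$ is squarefree with $t\leq1/\eta$, and (\ref{lcm}) yields
$$
\ord_n(\ell)\ \geq\ I^{-t(t-1)/2}\prod_{i=1}^t\frac{s_i-1}{I}\ \gg\ n.
$$
We apply Theorem \ref{order thm} with $D=n$. Here $v=0$, because $\ell$ is odd and less than $x^\eta$, and so $m\leq2^{1/\eta}$. Since $p>x^\eta$, condition (\ref{size}) holds for large $x$. We conclude that $\cN(p)\geq\ord_n(\ell)/N\gg p$, as required.

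We end with two remarks on the limits of the method. The exponent $7/10$ comes from the range in (\ref{Gallagher}). If that range is replaced by $Q\leq x^{\theta-\delta}$ for some $\theta<1$, the same proof gives the exponent $(1+\theta)/2$.

The second limitation is more serious. Theorem \ref{order thm} produces a single Frobenius orbit of characters, of size at most $\ord_d(\ell)$ for a character of order $d$. If $d$ has $t$ odd prime factors, then every cyclic subgroup of $(\Z/d\Z)^\times$ has index at least $2^{t-1}$. A typical $p-1$ has an unbounded number of prime factors, so one orbit cannot contain a positive proportion of the characters. To prove that $\cN(p)\gg p$ for almost all primes, one would have to tell apart different orbits of characters of the same order. The short relations used here do not do this.

\end{document}
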